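\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\operatorname{\mathbb{E}}}
\renewcommand\Pr{\operatorname{\mathbb{P}}}
\newcommand\df{\operatorname{def}}
\newcommand\Ent{\mathbb{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{The exact probability of factor failure in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yan recently found, up to a constant in the exponent, the probability that no $K_r$-matching of $G(n,p)$ covers $n-s$ vertices, for $s=o(n)$ and $n^{-2/r}(\log n)^{1/\binom r2}\ll p\ll n^{-2/(r+1)}$. We determine this probability up to a factor $1+o(1)$: it is asymptotic to the probability that more than $s$ vertices lie in no copy of $K_r$. This holds for all $s=o(n)$ and for all $p$ from just above the sharp threshold to any constant below $1$. In particular, the exponential rate conjectured by Yan is correct.

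For every strictly $1$-balanced graph $F$ on $r\ge3$ vertices and every $p=p(n)$, we prove that when $r\mid n$,
\[
 \Pr\bigl(G(n,p)\text{ has no $F$-factor}\bigr)
 =(1+o(1))\Pr\bigl(\text{some vertex lies in no copy of }F\bigr).
\]
We also obtain the hitting-time theorem for all such $F$, and the exponential rate for linear $s$ in the sparse range. The main tool is a matching theorem for a class of random hypergraphs which is closed under conditioning on decreasing events.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a fixed graph on $r$ vertices. An \emph{$F$-matching} is a family of vertex-disjoint copies of $F$, and it is an \emph{$F$-factor} if it covers every vertex. The simplest reason for a graph to have no $F$-factor is an \emph{$F$-isolated} vertex, one lying in no copy of $F$. The graph $F$ is \emph{strictly $1$-balanced} if $e(F')/(v(F')-1)<e(F)/(r-1)$ for every proper subgraph $F'$ with at least two vertices; cliques and cycles are examples.

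For such $F$, Johansson, Kahn and Vu~\cite{JKV} proved that $F$-factors appear in $G(n,p)$ at the order of density at which $F$-isolated vertices disappear. Kahn~\cite{Kahn23,Kahn22} obtained the sharp threshold and the hitting time for perfect matchings in random hypergraphs. Through couplings, the sharp threshold was carried over to clique factors by Riordan~\cite{Riordan} and Heckel~\cite{Heckel}, and to all strictly $1$-balanced $F$ by Burghart, Heckel, Kaufmann, M\"uller and Pasch~\cite{BHKMP}. The hitting time was carried over to cliques in~\cite{HKMP}, and to the class of \emph{nice} graphs in~\cite{BKMP}.

These theorems do not describe the rare graphs which have no factor although $p$ is above the threshold. For ordinary perfect matchings and for Hamilton cycles, Alon and Krivelevich~\cite{AK} showed that at every density the failure probability is asymptotic to the probability that the minimum degree is too small. For clique factors the closest result is due to Yan~\cite{Yan}. To state it, let $\df(G)$ be the least number of vertices left uncovered by an $F$-matching of $G$, let $Y(G)$ count the $F$-isolated vertices, and write
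\[
 \lambda=\lambda(n,p):=c_F\binom{n-1}{r-1}p^{e(F)},
 \qquad \mu_F:=\frac{n\lambda}r,
 \qquad c_F:=\frac{r!}{|\operatorname{Aut}F|}.
\]
Thus $\lambda$ is the expected number of copies of $F$ through a vertex of $G(n,p)$, and $\mu_F$ is the expected total number. When no graph is named, $\df$ and $Y$ refer to $G(n,p)$. Yan proved that for $F=K_r$, $r\ge3$,
\begin{equation}\label{eq:yan}
 \Pr(\df>s)=\exp\bigl(-\Theta_r((s+1)\lambda)\bigr)
\end{equation}
whenever $\lambda\gg\log n$, $p\ll n^{-2/(r+1)}$, $n-s\in r\mathbb Z$ and $s=o(n)$. (In the notation of~\cite{Yan}, the event is $\phi_r^s=0$.) That paper conjectures that the constant in~\eqref{eq:yan} is $1+o(1)$, and asks about general strictly $1$-balanced graphs and about linear $s$. We answer all three questions.

\subsection{The main result: isolated vertices account for all failures}

Let $D(q\|p):=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$, and for $F=K_r$ put
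\[
 I_r:=\min_{0\le x\le1}\bigl\{x^{r-1}\lambda+nD(xp\|p)\bigr\}.
\]
This is the cost of isolating a vertex by first lowering its degree to $xnp$ and then forbidding $K_{r-1}$ in its neighbourhood.

\begin{theorem}\label{thm:cliques}
Fix $r\ge3$ and $c>0$, and let $F=K_r$. Suppose that
\[
 \lambda\ge(1+c)\log n,\qquad p\le1-c,\qquad n-s\in r\mathbb Z,\qquad 0\le s=o(n).
\]
Then
\[
 \Pr(\df>s)=(1+o(1))\Pr(Y>s)
 =\exp\Bigl(-(1+o(1))(s+1)\Bigl(I_r-\log\frac n{s+1}\Bigr)\Bigr).
\]
\end{theorem}

Since $Y>s$ implies $\df>s$, the first equality says that, conditional on failure, there are with high probability $s+1$ isolated vertices to certify it. For $p\ll n^{-2/(r+1)}$ we have $I_r\sim\lambda$, so the second equality contains Yan's conjecture. For $p\gg n^{-2/(r+1)}$ we have $I_r\sim-n\log(1-p)$, and the minimum interpolates between these regimes.

\subsection{General graph factors}

From now on $F$ is a fixed strictly $1$-balanced graph on $r\ge3$ vertices. For perfect factors no assumption on the density is needed.

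\begin{theorem}\label{thm:allp}
If $r\mid n$, then for every $p=p(n)\in[0,1)$,
\[
 \Pr\bigl(G(n,p)\text{ has no $F$-factor}\bigr)=(1+o(1))\Pr(Y\ge1).
\]
\end{theorem}

To allow uncovered vertices, define
\[
 \Lambda:=\min_{F'\subsetneq F,\ v(F')\ge2}n^{v(F')-1}p^{e(F')},
 \qquad I:=-\log\Pr(\text{vertex $1$ is $F$-isolated}).
\]
We call $\lambda\ll\Lambda$ the \emph{sparse range}. For $F=K_r$ it is exactly the range $p\ll n^{-2/(r+1)}$.

\begin{theorem}\label{thm:general}
Fix $c>0$. Suppose that $\lambda\ge(1+c)\log n$, $n-s\in r\mathbb Z$, $s\ge0$ and
\begin{equation}\label{eq:cond}
 (s+1)I=o\bigl(n\min\{\lambda,\Lambda\}\bigr).
\end{equation}
Then $\Pr(\df>s)=(1+o(1))\Pr(Y>s)$. Condition~\eqref{eq:cond} holds for all $s=o(n)$ in the sparse range. It also holds for all $s=o(n)$ if $F$ is vertex-transitive and $p\le1-c$.
\end{theorem}

In the sparse range, Proposition~\ref{prop:local} then gives $-\log\Pr(\df>s)\sim(s+1)(\lambda-\log\frac n{s+1})$ for every $F$. The part of our argument which treats $\lambda\sim\log n$ also gives the following extension of~\cite{HKMP,BKMP}.

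\begin{theorem}\label{thm:hitting}
If $r\mid n$, then with high probability the random graph process contains an $F$-factor at the first moment at which it has no $F$-isolated vertex.
\end{theorem}

\subsection{A linear number of uncovered vertices}

For linear $s$, isolated vertices compete with a second obstruction, namely a set of fewer than $(n-s)/r$ vertices which meets every copy of $F$.

\begin{theorem}\label{thm:linear}
If $1\ll\lambda\ll\Lambda$, $n-s\in r\mathbb Z$ and $s/n\to\sigma\in(0,1)$, then
\[
 -\log\Pr(\df>s)=(1+o(1))\,\mu_F\min\Bigl\{1-(1-\sigma)^r,\ \Bigl(1-\frac{1-\sigma}r\Bigr)^r\Bigr\}.
\]
\end{theorem}

This theorem uses the recent proof of the Erd\H os matching conjecture for large matchings by Chi, Sun and Wang~\cite{CSW}. The other theorems rely only on classical results. In particular, we do not use~\eqref{eq:yan} or any earlier threshold theorem for factors.

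\subsection*{Organisation of the paper}

After an overview in Section~\ref{sec:overview}, we estimate the tail of $Y$ in Section~\ref{sec:local}. The hypergraph matching theorem is stated in Section~\ref{sec:dominated} and proved in Section~\ref{sec:matching}. Sections~\ref{sec:low} and~\ref{sec:iteration} deduce Theorems~\ref{thm:cliques} and~\ref{thm:general}. Theorems~\ref{thm:allp} and~\ref{thm:hitting} are proved in Section~\ref{sec:window}, and Theorem~\ref{thm:linear} in Section~\ref{sec:linear}.

\section{Proof overview}\label{sec:overview}

\subsection{Conditioning on failure}

We condition on the rare event $\df>s$ at the outset. Since this event is decreasing, deleting the edges of a copy of $F$ never takes us out of it. As a result, a suitable hypergraph $H$ of copies is still \emph{dominated} after the conditioning: adding a hyperedge multiplies the probability of a configuration by at most a fixed number $\pi$. We prove that, with high probability, a dominated hypergraph has a nearly perfect matching unless it has too few edges or too many vertices of low degree. An error probability $o(1)$ in the conditioned space is a \emph{relative} error in the original one. So no exponentially small error bound is needed here, and we may thin the copies until the degrees are at most about $\log^2n$. This is what makes the argument insensitive to $p$ and $F$.

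It remains to pass from low vertices to isolated ones. If a low vertex is not isolated, we remove a copy of $F$ through it and are left with a failure on $n-r$ vertices. This gives a recursion for $\Pr(\df>s)$ in which all terms after the first are negligible.

\subsection{Comparison with earlier arguments}

Several ingredients of the matching theorem come from~\cite{JKV,Kahn23,Kahn22}. These are the weighting of an $r$-set by the number of matchings avoiding it, the exchange of its vertices one at a time, the use of entropy to equalise edge marginals, and the deletion of a few edges to pass from edges to arbitrary $r$-sets. Covering the low vertices in advance, as we do when $\lambda\sim\log n$, is also Kahn's idea. We replace the edge-deletion martingale of those papers by an induction on the size of the matching, and the sampling arguments by switchings which use only domination. As in~\cite{Yan}, we use Harris's inequality to retain upper bounds on overlaps under a decreasing event, and we iterate by removing vertices.

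\section{The local obstruction}\label{sec:local}

Throughout, $n$ is large, implicit constants depend only on $F$ and on parameters declared to be fixed, and we pass to subsequences freely. A \emph{copy} is a copy of $F$. Strict $1$-balance implies that $F$ is $2$-connected, and that there is $c_0=c_0(F)>0$ with $\Lambda\ge n^{c_0}$ whenever $\lambda\ge1$.

\begin{proposition}\label{prop:local}
Fix $c>0$, and let $1\le t=o(n)$.
\begin{enumerate}[label=(\roman*)]
\item If $1\le\lambda\le\log^2n$, then $\E Y\sim ne^{-\lambda}$ and $\Pr(Y\ge1)\ge(1-o(1))\E Y/(1+\E Y)$.
\item If $(1+c)\log n\le\lambda\ll\Lambda$, then $-\log\Pr(Y\ge t)\sim t(\lambda-\log(n/t))$.
\item If $F=K_r$, $\lambda\ge(1+c)\log n$ and $p\le1-c$, then $-\log\Pr(Y\ge t)\sim t(I_r-\log(n/t))$.
\end{enumerate}
\end{proposition}

For cliques with $\lambda\gg\log n$, part~(ii) is~\cite[Proposition~3.1]{Yan}. We use two standard tools from~\cite[Chapter~2]{JLR}. Harris's inequality says that, in a product space, two decreasing events are positively correlated, while a decreasing and an increasing event are negatively correlated. For the second, put $h(x):=x\log x-x+1$.

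\begin{lemma}[Janson]\label{lem:janson}
Let $Z$ count the members of a set family which are contained in a random set with independent elements. Let $\nu=\E Z$, and let $\Delta$ be the expected number of ordered pairs of distinct intersecting members which are both counted. Then $\Pr(Z=0)\le e^{-\nu+\Delta/2}$ and, for $0\le x\le1$,
\[
 \Pr(Z\le x\nu)\le\exp\bigl(-h(x)\nu^2/(\nu+\Delta)\bigr).
\]
\end{lemma}

Let $\Gamma$ be a subgraph of $K_{2n}$ of bounded order. Summing over the copies $C\not\subseteq\Gamma$ in $K_{2n}$, grouped according to the proper subgraph $C\cap\Gamma$ of $C$, gives
\begin{equation}\label{eq:ext}
 \sum_{|V(C)\cap V(\Gamma)|=1}p^{|E(C)\setminus E(\Gamma)|}=O(\lambda),
 \qquad
 \sum_{|V(C)\cap V(\Gamma)|\ge2}p^{|E(C)\setminus E(\Gamma)|}=O(\lambda/\Lambda).
\end{equation}
Hence $\Delta\le C_0\nu\lambda/\Lambda$ for every family of copies in $K_{2n}$, where $C_0=C_0(F)$. Put
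\[
 \kappa:=\frac{\lambda}{1+C_0\lambda/\Lambda}=\Theta(\min\{\lambda,\Lambda\}),
\]
so that $\kappa\sim\lambda$ in the sparse range. If $Z$ counts the present members of any such family and $\nu=\E Z$, then
\begin{equation}\label{eq:lower}
 \Pr(Z\le x\nu)\le\exp\bigl(-h(x)\kappa\nu/\lambda\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Call a set isolated if all its vertices are $F$-isolated.

(i) Here $\lambda^2/\Lambda=o(1)$. By Harris's and Janson's inequalities, a set $T$ of one or two vertices is isolated with probability $e^{-|T|\lambda+o(1)}$. Now use $\Pr(Y\ge1)\ge(\E Y)^2/\E Y^2$.

(ii) The expected number of copies meeting a $t$-set is $(1+o(1))t\lambda$. By Harris's inequality and~\eqref{eq:lower}, the set is isolated with probability $e^{-(1+o(1))t\lambda}$. Since $E:=\lambda-\log(n/t)$ has order $\lambda$, we get $\E\binom Yt=e^{-(1+o(1))tE}$, and likewise $\E\binom Y{2t}=e^{-(2+o(1))tE}$. The claim follows by taking expectations in
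\[
 \mathbf 1_{Y\ge t}\le\binom Yt\le4^t\Bigl(\mathbf 1_{Y\ge t}+\binom Y{2t}\Bigr).
\]

(iii) We may assume that $\lambda/(np)\to\alpha\in[0,\infty]$. If $\alpha=0$, then we are in the sparse range, and $I_r\sim\lambda$ because $D(xp\|p)\ge p(1-x)^2/2$. So (ii) applies. Let $\alpha>0$. Then $I_r=\Theta(np)\gg\log n$, so the term $\log(n/t)$ can be ignored.

Harris's inequality gives $\Pr(Y\ge t)\ge e^{-tI}$. If $\alpha<\infty$, we require vertex $1$ to have degree at most $xnp$ and a $K_{r-1}$-free neighbourhood. Stirling's formula and Harris's inequality then give $I\le nD(xp\|p)+x^{r-1}\lambda+o(np)$, so $I\le(1+o(1))I_r$. If $\alpha=\infty$, we use $I\le-n\log(1-p)$, and note that $I_r\le-n\log(1-p)$ too.

For the upper bound, fix a $t$-set $T$ and a large constant $A$, and set $\theta=\min\{1,Anp/\lambda\}$. Mark each $r$-set with exactly one vertex in $T$ independently with probability $\theta$. Given the edges between $T$ and its complement, the number of marked cliques has mean $\nu=\theta\sum_{v\in T}\binom{d_v}{r-1}p^{\binom{r-1}2}$, where the $d_v$ are independent $\operatorname{Bin}(n-t,p)$ variables. Let $\Delta$ be its conditional Janson sum, and put $\lambda_k=n^{k-1}p^{\binom k2}$. As $p=\Omega(n^{-2/(r+1)})$, we have $\lambda_k\gg\lambda_2=np$ for $3\le k<r$. Separating pairs with the same and with different vertices in $T$ gives
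\[
 \E\Delta=O\Bigl(t\sum_{k=3}^{r-1}\frac{(\theta\lambda)^2}{\lambda_k}
 +\frac{t^2}n\sum_{k=2}^{r-1}\frac{(\theta\lambda)^2}{\lambda_k}\Bigr)=o(tnp).
\]
Since $\Delta$ is increasing, the inequalities of Harris, Markov and Janson give
\[
 \Pr(T\text{ is isolated})\le2\Pr(T\text{ is isolated},\ \Delta\le2\E\Delta)\le e^{o(tnp)}\E e^{-\nu}.
\]
The last expectation factorises over $v\in T$, and $\Pr(d_v=xnp)\le e^{-nD(xp\|p)+o(np)}$. Summing over the degrees and over $T$, we obtain
\[
 \Pr(Y\ge t)\le\exp\Bigl(-t\min_{0\le x\le1}\{x^{r-1}\theta\lambda+nD(xp\|p)\}+o(tnp)\Bigr).
\]
If $\alpha<\infty$, take $A>\alpha$, so that the minimum is $I_r$. If $\alpha=\infty$, then $\theta\lambda=Anp$. The minimum is then at most $I_r$, and its ratio to $-n\log(1-p)$ tends to $1$ as $A\to\infty$, uniformly in $p\le1-c$.
\end{proof}

\section{Dominated hypergraphs: statement and setup}\label{sec:dominated}

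Put $V=[n]$ and $N=\binom nr$. We identify an $r$-uniform hypergraph, or $r$-graph, on $V$ with its edge set. We write $J-x$ for the $r$-graph on $V$ formed by the edges of $J$ which avoid $x$.

\begin{definition}
Let $0<\pi\le1$. A random $r$-graph $H$ on $V$ is \emph{$\pi$-dominated} if
\[
 \Pr(H=J\cup\{T\})\le\pi\Pr(H=J)
\]
for every $r$-graph $J$ and every $r$-set $T\notin J$. We then write $\mu=\pi N$ and $d=\pi\binom{n-1}{r-1}=r\mu/n$.
\end{definition}

This is the discrete form of a bound on the conditional intensity of a point process. The next definition lets us remove a small vertex set which depends on $H$. It is needed only in Section~\ref{sec:window}; elsewhere we take $\rho\equiv\varnothing$.

\begin{definition}
A \emph{rule} is a map $\rho$ from $r$-graphs on $V$ to subsets of $V$. It is \emph{$\gamma$-stable at $J$} if
\begin{enumerate}[label=(S\arabic*)]
\item $|\rho(J)|\le\gamma n$;
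\item $|\rho(J)\triangle\rho(J-x)|\le4r$ for every $x\in V$;
\item there is $U\subseteq V$ with $|U|\le\gamma n$ such that $\rho(J\setminus M)=\rho(J)$ for every matching $M\subseteq J$ which covers no vertex of $U$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dominated}
For every $r\ge3$ and $\eps>0$ there is $\gamma>0$ with the following property. Let $H$ be $\pi$-dominated with $d\ge\frac12\log n$, let $\rho$ be a rule, and put $W=V\setminus\rho(H)$. Call a vertex \emph{low} if its degree in $H$ is less than $\eps d$, and let $\ell$ be the number of low vertices in $W$. With probability $1-O_{r,\eps}(1/n)$, the following implication holds: if $|H|\ge(1-\gamma)\mu$, $\ell\le\gamma n$ and $\rho$ is $\gamma$-stable at $H$, then some matching in $H[W]$ covers all but at most $\ell+r-1$ vertices of $W$.
\end{theorem}

We record two consequences of domination. First, for every family $\cT$ of $r$-sets,
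\begin{equation}\label{eq:spread}
 \Pr(\cT\subseteq H)\le\pi^{|\cT|},
\end{equation}
and this remains true conditional on $H-x$ if every member of $\cT$ contains $x$.

Second, put $\zeta=(\log n)^{-1/3}$. Call $J$ \emph{upper-regular} if, for every $X\subseteq V$,
\[
 |J[X]|\le\pi\binom{|X|}r+\zeta\mu
 \qquad\text{and}\qquad
 |J\setminus J[X]|\le\pi\Bigl(N-\binom{|X|}r\Bigr)+\zeta\mu.
\]
By~\eqref{eq:spread}, $\E(1+u)^{|H\cap\cA|}\le e^{u\pi|\cA|}$ for every family $\cA$ and $u\ge0$, so Chernoff's upper-tail bound applies. Thus $H$ is upper-regular except with probability $2^{n+1}e^{-\zeta^2\mu/3}=O(1/n)$. Subgraphs of an upper-regular $r$-graph are upper-regular. In such an $r$-graph, at most $(r|Z|/n+\zeta)\mu$ edges meet any given vertex set $Z$.

\section{From many matchings to a larger matching}\label{sec:matching}

We keep the notation of Theorem~\ref{thm:dominated}. Let $\Phi_m(J,X)$ be the number of $m$-edge matchings in $J[X]$. For $m\le n/r$ we compare it with
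\[
 \Psi_m:=\frac1{m!}\prod_{i=0}^{m-1}\pi\binom{n-ri}r.
\]
We shall prove by induction on $m$ that $\Phi_m(H,W)/\Psi_m$ never becomes much smaller than $1$ on the exponential scale. The induction step rests on three lemmas.

\subsection{Most edges are used evenly}

Call an edge of $J[X]$ \emph{flat} if the proportion of the $m$-edge matchings of $J[X]$ which contain it lies between $1/(2d)$ and $2/d$.

\begin{lemma}\label{lem:flat}
For every $\delta>0$ there is $\beta>0$ such that the following holds for large $n$. If $J$ is upper-regular, $m\ge(1-\beta)n/r$ and $\Phi_m(J,X)\ge e^{-\beta n}\Psi_m$, then $J[X]$ has at least $(1-\delta)\mu$ flat edges.
\end{lemma}

\begin{proof}
Let $(C_1,\ldots,C_m)$ be a uniformly random ordered matching in $J[X]$, and write $\Ent$ for entropy. Then
\[
 \log\bigl(m!\,\Phi_m(J,X)\bigr)=\sum_{i=0}^{m-1}\Ent(C_{i+1}\mid C_1,\ldots,C_i).
\]
By symmetry each term is at most $\Ent(C_1)$. By upper-regularity the term with index $i$ is also at most $\log(\pi\binom{n-ri}r+\zeta\mu)$. Use the first bound for $i<k:=\lceil\sqrt\beta\,n\rceil$, where $\log(\pi\binom{n-ri}r)=\log\mu-O(\sqrt\beta)$, and the second for $i\ge k$. Since
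\[
 \sum_{i<m}\log\Bigl(1+\zeta N\Big/\binom{n-ri}r\Bigr)\le\sum_{j=1}^n\log\bigl(1+\zeta(rn/j)^r\bigr)=o(n),
\]
we obtain
\[
 -\beta n\le\log\frac{\Phi_m(J,X)}{\Psi_m}\le k\bigl(\Ent(C_1)-\log\mu+O(\sqrt\beta)\bigr)+o(n).
\]
So $\Ent(C_1)\ge\log\mu-O(\sqrt\beta)$. As $|J[X]|\le(1+\zeta)\mu$, it follows that $|J[X]|=(1+O(\sqrt\beta))\mu$. By Pinsker's inequality, the law of $C_1$ is within total variation distance $O(\beta^{1/4})$ of the uniform law on $J[X]$. Hence all but $O(\beta^{1/4})\mu$ edges $C$ satisfy $\frac23\le|J[X]|\Pr(C_1=C)\le\frac32$. Such an edge is flat, since it lies in the matching with probability $m\Pr(C_1=C)$, and $m/\mu=(1+O(\beta))/d$.
\end{proof}

\subsection{From edges to arbitrary sets}

If $C$ is flat, then $\Phi_{m-1}(J,X\setminus C)\ge\Phi_m(J,X)/(2d)$. Domination extends a bound of this kind to almost all $r$-sets.

\begin{lemma}\label{lem:switch}
For every $0<\delta<1$ there are $\beta,c_1\in(0,1)$ such that the following holds with probability $1-O(1/n)$. Suppose that $\rho$ is $\beta$-stable at $H$, that $S\in\binom Wr$ and $X=W\setminus S$, and that $m\ge(1-\beta)n/r$ and $\Phi_m(H,X)\ge e^{-\beta n}\Psi_m$. Then at least $(1-\delta)N$ sets $T\in\binom Xr$ satisfy
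\[
 \Phi_{m-1}(H,X\setminus T)\ge c_1\Phi_m(H,X)/d.
\]
\end{lemma}

\begin{proof}
Choose $\beta\le\delta/(8r)$ so that Lemma~\ref{lem:flat} holds with $\delta/4$ and $2\beta$. Put $K=2(r+4)/\delta$, $\tau=\lceil K\log n\rceil$ and $c_1=e^{-5K}/4$. Fix $S$, $m$ and a power of two $z\in[1,n^n]$; there are at most $n^{r+3}$ choices. Let $\mathcal B$ be the family of upper-regular $r$-graphs $J$ for which the statement fails at $S,m$, and for which $z\le\Phi_m(J,X)<2z$, where $X=V\setminus(\rho(J)\cup S)$. It suffices to show that $\Pr(H\in\mathcal B)\le n^{-r-4}$.

Take $J_0\in\mathcal B$, with its set $X$ and its set $U$ from (S3). For $i=1,\ldots,\tau$, choose a flat edge $C_i$ of $J_{i-1}[X]$ which avoids $U\cup C_1\cup\cdots\cup C_{i-1}$, and put $J_i=J_{i-1}\setminus\{C_i\}$. Since $d\ge\frac12\log n$, we always have
\[
 \Phi_m(J_i,X)\ge(1-2/d)^\tau\Phi_m(J_0,X)\ge e^{-5K}\Phi_m(J_0,X).
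\]
So Lemma~\ref{lem:flat} applies at every step. At most $\delta\mu/4$ edges meet the forbidden vertices, and hence there are at least $((1-\delta/2)\mu)^\tau$ such sequences starting from $J_0$.

We now count the sequences which end at a given $J_\tau$. By (S3) we have $\rho(J_\tau)=\rho(J_0)$, so $J_\tau$ determines $X$. Define
\[
 \cA(J):=\Bigl\{T\in\binom Xr:\Phi_{m-1}(J,X\setminus T)\ge2c_1z/d\Bigr\}.
\]
Flatness gives $\Phi_{m-1}(J_i,X\setminus C_i)=\Phi_{m-1}(J_{i-1},X\setminus C_i)\ge e^{-5K}z/(2d)$, so $C_i\in\cA(J_i)$. Also $\cA(J_i)\subseteq\cA(J_0)$, and $|\cA(J_0)|<(1-\delta)N$ because the statement fails for $J_0$. Thus, recovering $C_\tau,\ldots,C_1$ in turn, we have at most $(1-\delta)N$ choices at each step.

Domination gives $\Pr(H=J_0)\le\pi^\tau\Pr(H=J_\tau)$. Summing this over all sequences, we find that
\[
 \Pr(H\in\mathcal B)\bigl((1-\delta/2)\mu\bigr)^\tau\le\pi^\tau\bigl((1-\delta)N\bigr)^\tau.
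\]
Hence $\Pr(H\in\mathcal B)\le e^{-\delta\tau/2}\le n^{-r-4}$.
\end{proof}

\subsection{The edges at one vertex}

A vertex which is not low cannot have most of its edges in a sparse family that is determined elsewhere.

\begin{lemma}\label{lem:root}
For every $\eps>0$ there is $\delta\in(0,1)$ such that the following holds with probability $1-O(1/n)$. Suppose that $\rho$ satisfies \textup{(S2)} at $H$, that $x$ is not low, and that $X\subseteq W\setminus\{x\}$ and $|W\setminus X|\le r+1$. Let $m\ge0$ and $z>0$, and call an $(r-1)$-subset $A$ of $V\setminus\{x\}$ \emph{good} if $A\subseteq X$ and $\Phi_m(H,X\setminus A)\ge z$. If all but at most $\delta n^{r-1}$ such subsets are good, then
\[
 \sum_{A\subseteq X:\ A\cup\{x\}\in H}\Phi_m(H,X\setminus A)\ge\eps dz/4.
\]
\end{lemma}

\begin{proof}
The counts are integers and at most $n^n$. So it suffices to show, when $z\in[1,n^n]$ is a power of two, that fewer than $k:=\lceil\eps d/2\rceil$ edges $A\cup\{x\}$ of $H$ have $A$ not good. Fix $x$, $m$, $z$ and the set $X\triangle(V\setminus\rho(H-x))$, which has at most $5r+1$ elements. There are $O(n^{5r+5})$ choices. For each of them, $H-x$ determines $X$ and the family of good sets. If at most $\delta n^{r-1}$ sets are not good, then by the conditional form of~\eqref{eq:spread}, the probability that $k$ of them form edges with $x$ is at most
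\[
 \Bigl(\frac{e\pi\delta n^{r-1}}k\Bigr)^k\le\Bigl(\frac{6\,r!\,\delta}\eps\Bigr)^{\eps d/2}\le n^{-5r-6},
\]
provided that $\delta$ is small enough.
\end{proof}

\subsection{Proof of the matching theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dominated}]
Take $\delta$ from Lemma~\ref{lem:root}, put $\delta_1=\delta/(2r)$, and take $\beta,c_1$ from Lemma~\ref{lem:switch} applied with $\delta_1^2$. Assuming as we may that $\eps\le1$, put $c_2=\eps c_1/4$ and $c_3=\eps c_2^r/12$. Choose $\eta<\beta$ small in terms of these constants, and then $\gamma<\eta$ small in terms of $\eta$. Suppose that $H$ is upper-regular, that both lemmas apply to it, and that the hypotheses of the implication hold.

Write $\Phi_m=\Phi_m(H,W)$ and $m_0=\lceil(1-\eta)n/r\rceil$. Since $|H|\ge(1-\gamma)\mu$, upper-regularity shows that every set $X$ spans at least $\pi\binom{|X|}r-2\gamma\mu$ edges. If $i<m_0$, then $n-ri>\eta n$. So, as $\gamma$ is small, every $i$-edge matching in $H[W]$ can be extended in at least $e^{-\eta}\pi\binom{n-ri}r$ ways. Hence
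\begin{equation}\label{eq:start}
 \Phi_{m_0}\ge e^{-\eta n}\Psi_{m_0}.
\end{equation}
Put $j(m)=|W|-rm-\ell$. We claim that if $m\ge m_0$, $j(m)\ge r$ and $\Phi_m\ge e^{-\beta n/2}\Psi_m$, then
\begin{equation}\label{eq:step}
 \frac{\Phi_{m+1}}{\Psi_{m+1}}\ge c_3\Bigl(\frac{j(m)}{rn}\Bigr)^r\frac{\Phi_m}{\Psi_m}.
\end{equation}
This implies the theorem. Indeed, the values $j(m)$ that occur are distinct positive integers at most $\eta n$, and for small $\eta$,
\[
 e^{-\eta n}\prod_{1\le j\le\eta n}c_3\Bigl(\frac j{rn}\Bigr)^r
 \ge\exp\Bigl(-\eta n\Bigl(1+\log\frac1{c_3}+r\log\frac{er}\eta\Bigr)\Bigr)\ge e^{-\beta n/2}.
\]
Starting from~\eqref{eq:start}, we may therefore apply~\eqref{eq:step} until we reach some $m$ with $j(m)<r$ and $\Phi_m>0$.

To prove the claim, give each $S\in\binom Wr$ the weight $w(S)=\Phi_m(H,W\setminus S)$. Let $S_0$ have the largest weight among the sets containing no low vertex, and put $w_0=w(S_0)$. Every $m$-edge matching in $H[W]$ misses at least $j(m)$ vertices of $W$ which are not low. Thus
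\begin{equation}\label{eq:w0}
 Nw_0\ge\binom{j(m)}r\Phi_m.
\end{equation}
In particular, $c_2^rw_0\ge e^{-\beta n}\Psi_m$.

\emph{Exchanging one vertex.} Suppose that $w(S)\ge c_2^rw_0$ and that $x\in S$ is not low. Call an $r$-set $T\subseteq V$ \emph{exceptional} unless $T\subseteq W\setminus S$ and $\Phi_{m-1}(H,W\setminus(S\cup T))\ge c_1w(S)/d$. By Lemma~\ref{lem:switch}, at most $\delta_1^2N$ sets are exceptional. Hence at least $(1-\delta_1)n$ vertices $y$ lie in at most $\delta_1\binom{n-1}{r-1}$ exceptional sets, and every such $y$ belongs to $W\setminus S$.

Fix such a $y$. We apply Lemma~\ref{lem:root} at $x$, with $X=W\setminus(S\cup\{y\})$, matching size $m-1$ and $z=c_1w(S)/d$. A set $A$ is good unless $y\in A$ or $A\cup\{y\}$ is exceptional, so the hypothesis holds. Counting matchings of $H[X\cup\{x\}]$ by their edge through $x$ gives
\[
 w\bigl((S\setminus\{x\})\cup\{y\}\bigr)=\Phi_m(H,X\cup\{x\})\ge\eps dz/4=c_2w(S).
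\]

\emph{Finding heavy edges.} Call $S\in\binom Wr$ \emph{heavy} if $w(S)\ge c_2^rw_0$. Exchange the $r$ vertices of $S_0$ one after another. This gives at least $((1-\delta_1)n)^r$ sequences of $r$ distinct vertices which form heavy sets. So all but at most $r\delta_1N$ of the $r$-subsets of $V$ are heavy. Consequently, at least $n/2$ vertices lie in at most $\delta\binom{n-1}{r-1}$ sets which are not heavy. These vertices belong to $W$, and at least $n/3$ of them are not low. Applying Lemma~\ref{lem:root} at each such $x$, with $X=W\setminus\{x\}$ and $z=c_2^rw_0$, we obtain
\[
 (m+1)\Phi_{m+1}=\sum_{C\in H[W]}w(C)\ge\frac1r\cdot\frac n3\cdot\frac{\eps dc_2^rw_0}4=c_3\pi Nw_0.
\]
Now~\eqref{eq:step} follows from~\eqref{eq:w0}, since $(m+1)\Psi_{m+1}\le\pi n^r\Psi_m$ and $\binom jr\ge(j/r)^r$.
\end{proof}

\section{From factor failure to low vertices}\label{sec:low}

Let $X_F$ be the number of copies in $G=G(n,p)$, and let $L_\eps$ be the number of vertices lying in fewer than $\eps\lambda$ copies.

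\begin{proposition}\label{prop:low}
For every $\eps>0$ there is $\gamma>0$ such that, if $\lambda\ge\frac23\log n$, $0\le s\le\gamma n$ and $n-s\in r\mathbb Z$, then
\[
 \Pr(\df>s)\le(1+O(1/n))\Bigl(\Pr(\df>s,\ L_\eps>s)+\Pr\bigl(X_F\le(1-\gamma)\mu_F\bigr)\Bigr).
\]
\end{proposition}

Put $\theta=\min\{1,\log^2n/\lambda\}$, and mark each copy in $K_n$ with probability $\theta$, independently of the other marks and of $G$. A copy is \emph{active} if it is marked and contained in $G$. An active copy is \emph{clean} if it shares at most one vertex with every other active copy. Let $H$ be the $r$-graph formed by the vertex sets of the clean copies.

\begin{lemma}\label{lem:clean}
There is $b=b(F)$ such that, if $\lambda\ge1$, then with probability $1-O(1/n)$ every vertex lies in at most $b$ active copies which are not clean.
\end{lemma}

\begin{proof}
Put $k=\lceil4/c_0\rceil$, and let $b$ be the number of copies in $K_{2rk}$. Suppose that $x$ lies in more than $b$ active copies which are not clean. Starting from the one-vertex graph $\Gamma=\{x\}$, we perform $k$ rounds. In each, choose such a copy $C$ with $V(C)\not\subseteq V(\Gamma)$. If $C$ has at least two vertices in $\Gamma$, add it to $\Gamma$. Otherwise add both $C$ and an active copy $C'\ne C$ sharing at least two vertices with $C$.

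In the second case $C'\not\subseteq\Gamma\cup C$. Indeed, $C'$ is $2$-connected and contains a vertex of $C$ other than $x$, while $C$ meets $\Gamma$ only in $x$. So $C'\subseteq\Gamma\cup C$ would force $C'=C$.

Thus no added copy is contained in the graph built before it, and each round adds a copy with at least two old vertices. By~\eqref{eq:ext}, each round multiplies the expected number of such constructions by $O(\log^4n/\Lambda)\le n^{-c_0/2}$. Summed over $x$, their expected number is at most $n\cdot n^{-2}$.
\end{proof}

\begin{lemma}\label{lem:conditional}
Let $\cD$ be a decreasing event for $G$ of positive probability. Conditional on $\cD$, the $r$-graph $H$ is $\pi$-dominated with $\pi=c_F\theta p^{e(F)}/(1-\theta p^{e(F)})$.
\end{lemma}

\begin{proof}
Fix $J$, an $r$-set $T\notin J$, and one of the $c_F$ copies $C$ on $T$. Condition on all coordinates other than the edges and the mark of $C$. Suppose it is still possible that $\cD$ holds, $C$ is clean and $H=J\cup\{T\}$. This happens only when $C$ is active, which has probability $\theta p^{e(F)}$. Every other value of the remaining coordinates preserves $\cD$ and gives $H=J$, because no other active copy shares two vertices with $C$. Average over the conditioning and sum over $C$.
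\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $2\gamma$ be the constant given by Theorem~\ref{thm:dominated} for $\eps/3$, and condition on $\cD=\{\df>s\}$. Then $H$ is dominated, with $d\sim\theta\lambda$ and $\mu\sim\theta\mu_F$. It suffices to show that the event $\{L_\eps\le s,\ X_F>(1-\gamma)\mu_F\}$ has conditional probability $O(1/n)$.

The conclusion of Lemma~\ref{lem:clean} is decreasing in the edges and marks. By Harris's inequality it still holds with probability $1-O(1/n)$. The marks are independent of $G$, and either $\theta=1$ or $\theta\lambda=\log^2n$. So, by Chernoff's inequality, the following also hold with probability $1-O(1/n)$. Every vertex in at least $\eps\lambda$ copies lies in at least $\eps\theta\lambda/2$ active copies. If $X_F>(1-\gamma)\mu_F$, then at least $(1-3\gamma/2)\theta\mu_F$ copies are active.

On the event in question, these statements give $|H|\ge(1-2\gamma)\mu$, and show that at most $s$ vertices have degree less than $\eps d/3$ in $H$. Outside its exceptional event, Theorem~\ref{thm:dominated} with $\rho\equiv\varnothing$ now gives $\df\le s+r-1$. As $\df\equiv n\equiv s\pmod r$, this contradicts $\cD$.
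\end{proof}

\section{From low vertices to isolated vertices}\label{sec:iteration}

In this section we work under the hypotheses of the first assertion of Theorem~\ref{thm:general}. The quantities $\lambda,\kappa,I$ always refer to $n$ vertices. By~\eqref{eq:lower} we have $I\ge\kappa$, so~\eqref{eq:cond} implies $s=o(n)$. Put
\[
 a(m):=\Pr\bigl(\df(G(m,p))>s\bigr),\qquad y(m):=\Pr\bigl(Y(G(m,p))>s\bigr).
\]
For $s<m\le n$, Harris's inequality and~\eqref{eq:cond} give
\begin{equation}\label{eq:ylower}
 y(m)\ge e^{-(s+1)I}=e^{-o(n\kappa)}.
\end{equation}

We need two estimates on the effect of a \emph{new vertex}, which is joined to each existing vertex independently with probability $p$. Both are proved by considering linearly many new vertices at once. For a graph $G'$, let $g_\eps(G')$ be the probability that a new vertex lies in fewer than $\eps\lambda$ copies.

\begin{lemma}\label{lem:newlow}
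For every $\xi>0$, if $\eps,\eta>0$ are small enough and $(1-\eta)n\le m\le n$, then
\[
 \Pr\bigl(g_\eps(G(m,p))>e^{-(1-2\xi)\kappa}\bigr)\le e^{-\xi n\kappa}.
\]
\end{lemma}

\begin{proof}
Add $n$ new vertices to $G'=G(m,p)$, and let $Z$ count the copies containing exactly one of them. Then $\E Z\ge(1-r\eta)n\lambda$. Given $G'$, the contributions of the new vertices are independent. So~\eqref{eq:lower} gives
\[
 \E\bigl[g_\eps(G')^n\bigr]\le\Pr(Z\le\eps n\lambda)\le e^{-h(2\eps)(1-r\eta)n\kappa}\le e^{-(1-\xi)n\kappa}.
\]
Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:newiso}
For every fixed $\delta>0$, we have $y(m-1)\le2e^{\delta\kappa}y(m)$ for all $3n/4\le m\le n$.
\end{lemma}

\begin{proof}
Let $G'=G(m-1,p)$, with vertex set $V'$, and fix an $(s+1)$-set $T\subseteq V'$. For $T\subseteq S\subseteq V'$, let $q_T(S)$ be the probability, given $G'[S]$, that a new vertex added to $G'[S]$ lies in no copy meeting $T$.

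Split $V'\setminus T$ into parts $V_1,\ldots,V_{r-1}$ of size at least $n/(2r)$. A copy which contains the new vertex and meets $T$ has at most $r-2$ vertices in these parts, so it misses one of them. By Harris's inequality, $q_T(V')\ge\prod_iq_T(V'\setminus V_i)$. Thus if $q_T(V')<e^{-\delta\kappa}$, then $q_T(V'\setminus V_i)<e^{-\delta\kappa/r}$ for some $i$.

Given $G'[V'\setminus V_i]$, the vertices of $V_i$ act on this graph as independent new vertices. So $T$ is isolated in $G'$ with conditional probability at most $q_T(V'\setminus V_i)^{|V_i|}$. Summing over $T$ and $i$, the probability that some isolated $(s+1)$-set $T$ has $q_T(V')<e^{-\delta\kappa}$ is at most
\[
 2^nr\exp\bigl(-\delta n\kappa/(2r^2)\bigr)\le y(m-1)/2,
\]
by~\eqref{eq:ylower}. Hence, with probability at least $y(m-1)/2$, the graph $G'$ has an isolated $(s+1)$-set which survives the addition of a new vertex with probability at least $e^{-\delta\kappa}$.
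\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Clearly $a(n)\ge y(n)$. For the upper bound, fix $\xi>0$ such that $n\lambda\le e^{(1-3\xi)\kappa}$. This is possible because $\kappa\sim\lambda\ge(1+c)\log n$ if $\lambda\le\log^2n$, while $\kappa\gg\log n$ otherwise. Choose $\eps,\eta$ small enough for Lemma~\ref{lem:newlow}, with $\eta\le1/(4r)$, and put $u_0=\lfloor\eta n/r\rfloor$.

Let $m=n-ru$ with $0\le u<u_0$, and apply Proposition~\ref{prop:low} to $G=G(m,p)$. Its last term is $e^{-\Omega(n\kappa)}$ by~\eqref{eq:lower}. If $L_\eps>s$ but $Y\le s$, then some vertex $x$ lies in a copy $C$ and in fewer than $\eps\lambda$ copies in all. If also $\df(G)>s$, then $G':=G-V(C)$ satisfies $\df(G')>s$. For fixed $x$ and $C$, the edges of $C$, the graph $G'$, and the edges from $x$ to $G'$ are independent. So this situation has probability at most
\[
 n\lambda\,\E\bigl[\mathbf 1_{\df(G')>s}\,g_\eps(G')\bigr]
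 \le e^{-\xi\kappa}a(m-r)+n\lambda e^{-\xi n\kappa},
\]
by Lemma~\ref{lem:newlow}. We conclude that
\[
 a(m)\le(1+O(1/n))\bigl(y(m)+e^{-\xi\kappa}a(m-r)\bigr)+e^{-\Omega(n\kappa)}.
\]
Iterating this $u_0$ times gives
\[
 a(n)\le(1+O(1/n))y(n)+2\sum_{u=1}^{u_0-1}\bigl(2e^{-\xi\kappa}\bigr)^uy(n-ru)+e^{-\Omega(n\kappa)}.
\]
Lemma~\ref{lem:newiso} with $\delta=\xi/(2r)$ gives $y(n-ru)\le(2^re^{\xi\kappa/2})^uy(n)$, so the sum is $o(y(n))$. The last term is $o(y(n))$ by~\eqref{eq:ylower}. This proves the first assertion.

For the remaining assertions it suffices to show that $I=O(\min\{\lambda,\Lambda\})$. In the sparse range, Harris's inequality gives $I\le(1+o(1))\lambda$. Suppose instead that $F$ is vertex-transitive and $p\le1-c$. Choose $F'\subseteq F$, with at least one edge, to minimise $n^{v(F')-1}p^{e(F')}$; this minimum is $\Theta(\min\{\lambda,\Lambda\})$. Every vertex of $F$ lies in a subgraph isomorphic to $F'$, so an $F'$-isolated vertex is $F$-isolated. Harris's inequality now gives $I=O(n^{v(F')-1}p^{e(F')})$.
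\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Combine Theorem~\ref{thm:general} with Proposition~\ref{prop:local}(iii).
\end{proof}

\section{The threshold window and the remaining densities}\label{sec:window}

When $\lambda\sim\log n$ there are too many low vertices for the preceding recursion, so we cover them all at once by a stable rule. Give the edges of $K_n$ independent uniform birth times in $[0,1]$, and let $G_q$ consist of the edges born by time $q$. Let $r\mid n$.

\begin{proposition}\label{prop:window}
Let $p\le p'$ satisfy $\lambda(n,p)\sim\lambda(n,p')\sim\log n$. With probability $1-O(n^{-1/3})$, every graph $G_q$ with $p\le q\le p'$ and $Y(G_q)=0$ has an $F$-factor.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(n,p)$. Define clean copies with respect to $G_{p'}$, where now every copy is marked. Let $H$ consist of the vertex sets of the clean copies contained in $G_p$. Let $\cE$ be the list of all other copies in $G_{p'}$, in order of appearance, with ties broken in a fixed way.

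Conditional on $\cE$, the $r$-graph $H$ is $\pi$-dominated with $\pi=c_Fp^{e(F)}/(1-(p')^{e(F)})$. This follows as in Lemma~\ref{lem:conditional}. Indeed, if a copy $C$ contributes to $H$, then all its birth times are at most $p$. Replacing them by any values which are not all at most $p'$ removes $V(C)$ from $H$ and changes nothing else in $(H,\cE)$. Note that $d\sim\lambda$.

Call a vertex \emph{poor} if it lies in at most $3\eps\lambda$ copies in $G_p$. If $\eps$ is a small enough constant, then~\eqref{eq:lower} shows that a given set $B$ of one or two vertices consists of poor vertices with probability at most $n^{-3|B|/4}$. Take $\gamma$ from Theorem~\ref{thm:dominated}. With probability $1-O(n^{-1/3})$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item At most $n^{3/4}$ vertices are poor.
\item No two poor vertices lie in one copy, or in two intersecting copies, of $G_{p'}$.
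\item $|H|\ge(1-\gamma)\mu$, and every vertex which is not poor has degree at least $\eps d+1$ in $H$.
\end{enumerate}
Here (a) is Markov's inequality, and (c) follows from~\eqref{eq:lower} and Lemma~\ref{lem:clean}. For (b), the expected number of copies and of intersecting pairs of copies in $G_{p'}$ is $O(n\log^2n)$ by~\eqref{eq:ext}. By Harris's inequality, (b) therefore fails with probability $O(n\log^2n\cdot n^{-3/2})$.

Given $\cE$, define a rule as follows. In an $r$-graph $J$, each vertex $v$ of degree less than $\eps d$ selects the lexicographically first edge of $J$ through $v$. If there is no such edge, it selects the vertex set of the first copy in $\cE$ containing $v$, if one exists. Let $\rho(J)$ be the union of the selected sets.

Under (a)--(c), this rule is $\gamma$-stable at $H$. Only poor vertices make a selection, which gives (S1). Deleting a matching which covers no poor vertex changes no selection, by (c), which gives (S3). Two edges of $H$ share at most one vertex, so deleting the edges through $x$ lowers every other degree by at most one. It can therefore change only the selections of $x$ and of poor vertices sharing an edge with $x$. By (b) there is at most one vertex of the latter kind, which gives (S2).

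Suppose now that $p\le q\le p'$ and $Y(G_q)=0$. Then every low vertex of $H$ selects a copy which lies in $G_q$, and these copies are disjoint by (b). So $W=V\setminus\rho(H)$ contains no low vertex, and $r$ divides $|W|$. By Theorem~\ref{thm:dominated}, applied conditionally on $\cE$, outside one further event of probability $O(1/n)$ the $r$-graph $H[W]$ has a perfect matching. Together with the selected copies, this gives an $F$-factor of $G_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Choose $p,p'$ with $\lambda(n,p)=\log n-\log\log n$ and $\lambda(n,p')=\log n+\log\log n$. By Proposition~\ref{prop:local}(i), with high probability the last $F$-isolated vertex disappears between times $p$ and $p'$. Now apply Proposition~\ref{prop:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
We may assume that $\lambda/\log n$ has a limit in $[0,\infty]$. If the limit is less than $1$, then both probabilities tend to $1$, by Proposition~\ref{prop:local}(i) and monotonicity. If it equals $1$, then $\Pr(Y\ge1)\ge n^{-o(1)}$, and Proposition~\ref{prop:window} with $p'=p$ completes the proof.

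Suppose that the limit exceeds $1$, and put $q=1-p$. We have $I\le n\log(1/q)$. For $p\le1/2$ this is at most $n$. For $p>1/2$ and $q\ge n^{-4}$ it is at most $4n\log n$, while $\kappa=\Theta(n)$. In both cases~\eqref{eq:cond} holds with $s=0$, so Theorem~\ref{thm:general} applies.

Finally, let $q<n^{-4}$. Then $\Pr(Y\ge1)\ge q^{n-1}$, whereas the probability that at least $3n/2$ edges are missing is at most $(nq)^{3n/2}\le q^{9n/8}=o(q^{n-1})$. It therefore suffices to find an $F$-factor in any graph with fewer than $3n/2$ missing edges and $Y=0$.

First cover a vertex of minimum degree by a copy of $F$. Every other vertex has at most $3n/4+1$ non-neighbours, and at most $6r$ vertices have more than $n/(2r)$. Each of the latter has at least $n/5$ neighbours, among which only $O(n)$ edges are missing. So those not yet covered can be covered greedily by disjoint copies of $K_r$. The remaining graph has order $n'=n-O(1)$, divisible by $r$, and minimum degree at least $(1-1/r)n'$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, such a graph has a $K_r$-factor.
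\end{proof}

\section{The rate for a linear defect}\label{sec:linear}

We use two results on hypergraph matchings. A \emph{fractional matching} is a non-negative weighting of the edges with total weight at most $1$ at each vertex.

\begin{theorem}[Kahn~\cite{Kahn96}]\label{thm:round}
For all $r$ and $\eps>0$ there is $\delta>0$ with the following property. If an $r$-graph has a fractional matching of total weight $w$, in which the edges containing any two given vertices have total weight at most $\delta$, then it has a matching with at least $(1-\eps)w$ edges.
\end{theorem}

\begin{theorem}[Chi, Sun and Wang~\cite{CSW}]\label{thm:emc}
Fix $r\ge3$. If $k$ is sufficiently large and $n\ge r(k+1)$, then an $r$-graph on $n$ vertices with no $k+1$ disjoint edges has at most $\max\bigl\{\binom{r(k+1)-1}r,\binom nr-\binom{n-k}r\bigr\}$ edges.
\end{theorem}

The proof passes through an approximate fractional cover, a device also used in~\cite{CLZ,CSW}. Here its advantage is that there are only $e^{O(n)}$ covers to consider.

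\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $k=(n-s)/r$ and $x=(1-\sigma)/r$, and let $R(u)=\min\{1-(ru)^r,(1-u)^r\}$. We must show that $-\log\Pr(\df>s)\sim R(x)\mu_F$.

We have $\df>s$ if no copy meets a fixed $(s+1)$-set, and also if every copy meets a fixed $(k-1)$-set. Harris's inequality, applied to these two events, gives $\Pr(\df>s)\ge e^{-(1+o(1))R(x)\mu_F}$.

For the upper bound, let $H$ be the $r$-graph of clean copies, with every copy marked, and let $Z$ count the copies which are not clean. Then $Z$ is increasing, and $\E Z=o(\mu_F)$ by~\eqref{eq:ext}. By Harris's and Markov's inequalities,
\[
 \Pr(\df>s)\le2\Pr(\df>s,\ Z\le2\E Z).
\]
Suppose that the event on the right occurs, and fix a small $\eps>0$. The $r$-graph $H$ has no matching of size $k$, and any two vertices lie in at most one of its edges. By Theorem~\ref{thm:round}, every fractional matching of $H$ with all weights at most $\lambda^{-1/2}$ has total weight at most $(1+o(1))k$. Linear programming duality gives $\omega\colon V\to[0,1]$ such that
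\[
 \omega(V)+\lambda^{-1/2}\sum_{C\in H}\max\{0,1-\omega(C)\}\le(1+o(1))k,
\]
where $\omega(S):=\sum_{v\in S}\omega(v)$. So all but $O(n\sqrt\lambda/\eps)=o(\mu_F)$ edges of $H$ satisfy $\omega(C)\ge1-\eps$. Put $\omega'(v)=\eps\lceil\omega(v)/\eps\rceil+\eps$. Then $\omega'(V)\le(x+3\eps)n$, and only $o(\mu_F)$ copies in $G(n,p)$ have $\omega'$-weight less than $1$.

There are $e^{O(n)}=e^{o(\mu_F)}$ possible functions $\omega'$. For each of them, the $r$-sets of weight at least $1$ contain no matching of size greater than $(x+3\eps)n$. By Theorem~\ref{thm:emc}, at least $(R(x+3\eps)-o(1))\binom nr$ of the $r$-sets have weight less than $1$. By~\eqref{eq:lower}, the probability that these sets carry only $o(\mu_F)$ copies is at most $e^{-(R(x+3\eps)-o(1))\mu_F}$. Sum over $\omega'$ and let $\eps\to0$.
\end{proof}

\section{Concluding remarks}

For perfect factors of strictly $1$-balanced graphs, Theorem~\ref{thm:allp} leaves no range of $p$ open. When uncovered vertices are allowed, the following cases are not settled here.

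\subsection*{Linear defects at higher densities}

The proof of Theorem~\ref{thm:linear} needs most copies to be clean. For $F=K_r$ and $p\gg n^{-2/(r+1)}$, we expect the rate to be governed instead by the largest number of edges in a graph with no $K_r$-matching of size $(n-s)/r$. We have no prediction for the rate when $p=\Theta(n^{-2/(r+1)})$ and $s$ is linear.

\subsection*{The limits of the local obstruction}

If $F$ is not vertex-transitive, then~\eqref{eq:cond} may fail for some $s=o(n)$ outside the sparse range. Isolating $s+1$ vertices one by one is then at least as costly, in order of magnitude, as destroying every copy of $F$, and we do not determine the dominant obstruction. We also make no claim about the ratio $\Pr(\df>s)/\Pr(Y>s)$ when $s>0$ and $\lambda\le(1+o(1))\log n$.

\begin{thebibliography}{99}

\bibitem{AK} Y. Alon and M. Krivelevich, \emph{Random graph's Hamiltonicity is strongly tied to its minimum degree}, arXiv:1810.04987.

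\bibitem{BHKMP} F. Burghart, A. Heckel, M. Kaufmann, N. M\"uller and M. Pasch, \emph{Sharp thresholds for factors in random graphs}, arXiv:2411.14138.

\bibitem{BKMP} F. Burghart, M. Kaufmann, N. M\"uller and M. Pasch, \emph{The hitting time of nice factors}, arXiv:2409.17764.

\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, \emph{A near-optimal linear range for the Erd\H os matching conjecture}, arXiv:2608.19118.

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, \emph{A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables}, arXiv:2610.16203.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, \emph{Proof of a conjecture of P. Erd\H os}, Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{Heckel} A. Heckel, \emph{Random triangles in random graphs}, Random Structures Algorithms \textbf{59} (2021), 616--621.

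\bibitem{HKMP} A. Heckel, M. Kaufmann, N. M\"uller and M. Pasch, \emph{The hitting time of clique factors}, arXiv:2302.08340.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, \emph{Factors in random graphs}, Random Structures Algorithms \textbf{33} (2008), 1--28.

\bibitem{Kahn96} J. Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{Kahn22} J. Kahn, \emph{Hitting times for Shamir's problem}, Trans. Amer. Math. Soc. \textbf{375} (2022), 627--668.

\bibitem{Kahn23} J. Kahn, \emph{Asymptotics for Shamir's problem}, Adv. Math. \textbf{422} (2023), Paper No.~109019.

\bibitem{Riordan} O. Riordan, \emph{Random cliques in random graphs and sharp thresholds for $F$-factors}, Random Structures Algorithms \textbf{61} (2022), 619--637.

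\bibitem{Yan} Z. Yan, \emph{Exponential tails for factors and the chromatic number of random graphs}, arXiv:2609.12700.

\end{thebibliography}

\end{document}
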